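\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bbm,enumerate,natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MSPE}{\mathrm{MSPE}}
\newcommand{\mb}{\mathbf}
\newcommand{\mbb}{\boldsymbol}

\title{A short proof of the approximation theorem for\\
$b$-bit min-wise hashing with sparse data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regression with a very large sparse design matrix becomes feasible once the
matrix is compressed by $b$-bit min-wise hashing. The main theorem of Shah and
Meinshausen explains why little is lost. When each row has $q$ non-zero entries
out of $p$, every linear signal has an unbiased representation in the hashed
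features, with norm and variance controlled by $(2-q/p)q$.

We give a short proof of this theorem with the same constants. We weight each
variable by the chance that it would be selected from a random row containing
it. One application of Jensen's inequality then bounds the cost by the expected
size of the union of two such rows, which is at most $(2-q/p)q$. No coupling,
limit or optimisation is needed. We also derive the consequences for prediction
error, and treat unequal sparsity, row-scaled signals and interactions.
\end{abstract}

\section{Introduction}
In text analysis and similar applications, a design matrix
$\mb X\in\R^{n\times p}$ can have millions of rows and columns, with almost all
entries equal to zero. A practical way to fit a model to such data is $b$-bit
min-wise hashing \citep{LK,LSMK}. Each of $L$ random permutations selects one
non-zero variable from every row, and a $b$-bit label of that variable is
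recorded. The regression is then run on the resulting matrix $\mb S$, which has
$2^bL$ columns.

The statistical analysis of this method is due to \citet{SM}, henceforth SM.
Their main theorem (SM, Theorem~1) gives coefficients $\mb b^*$ of small norm for
which $\mb S\mb b^*$ is an unbiased and accurate approximation to a linear signal
$\mb X\mbb\beta^*$. Risk bounds of order $\|\mbb\beta^*\|_2\sqrt{q/n}$ follow,
where $q$ is the number of non-zero entries per row. To prove the theorem one has
to answer two questions.
\begin{enumerate}[(a)]
\item A row reveals only one of its $q$ variables. How can we compensate for the
others, using weights that are common to all rows and have second moment of order
$q$ rather than $p$?
\item How much noise arises because different variables share a label?
\end{enumerate}
Question (b) is a second moment calculation. The difficulty lies in (a). SM
couple the permutation to a family of geometric random variables, built as a weak
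limit from permutations of $\{1,\ldots,mp\}$ as $m\to\infty$. They use the
independence of the value and the location of a minimum, optimise over an
infinite sequence of weights, and then condition on the permutation to remove the
auxiliary variables. We show that a single finite average can replace all of
these steps.

\subsection{Our contributions and organisation of the paper}
Section~\ref{sec:hash} defines the hashing scheme. Section~\ref{sec:main} states
the main theorem and explains the idea of our proof. The proof covers every $p$,
$q$, $b$ and $L$ and real-valued designs, and it gives a slightly smaller
constant than that of SM. It consists of two short lemmas, one for each question
above, and is given in full in Sections~\ref{app:prelim} and~\ref{app:main}.

The rest of the paper is not needed for that proof. It records how the other
bounds of SM follow from similar calculations: unequal sparsity and row scaling
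in Section~\ref{sec:scaled}, prediction error in Section~\ref{sec:pred}, and
interactions in Section~\ref{sec:inter}. Some of these secondary bounds differ
from those stated by SM, and we point out where. Section~\ref{sec:disc} is a brief
discussion. All proofs are in the appendix.

\subsection{Related work}
Min-wise hashing goes back to \citet{B} and \citet{BCFM}. The only property of
random permutations that our main proof uses is the one they exploit: each
element of a set is equally likely to come first. \citet{Z} uses the indicators of
these events to reprove that the Jaccard matrix is positive definite, a result of
\citet{BJD}. \citet{T} study random features for the same kernel. These works do
not address the representation of linear signals.

The closest work is SM, whose proof is the only published one known to us. From
it we keep the form of $\mb b^*$ and the idea of weights that depend on the
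permutation. Our Lemma~\ref{lem:labels} is a version of the moment calculation in
their Lemma~11, which is also familiar from the count sketch \citep{CCF} and from
feature hashing \citep{W}. For interactions, SM use weights given by binomial
coefficients and bound their norm by a majorisation argument (their Lemmas~18
and~19). As we recall, an early preprint of their paper treated main effects in
that way too. Written out explicitly, our weights are of this binomial type, and
we claim no novelty for them as functions. What is new is their description as
averages of selection indicators, which gives both unbiasedness and the norm
bound without any binomial sum.

The exponential ranks used for Section~\ref{sec:scaled} are a standard device
\citep{C}. The passage from approximation error to prediction error is also
standard, and follows SM.

\section{$b$-bit min-wise hashing}\label{sec:hash}
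\subsection{Notation}
We write $[p]=\{1,\ldots,p\}$ and $B=2^b$, where $b\geq1$. A $q$-set is a subset
of $[p]$ with $q$ elements. The design $\mb X\in[-1,1]^{n\times p}$ is fixed, with
rows $\mb x_i$ and columns $\mb X_k$. Row $i$ has support
$z_i=\{k:X_{ik}\neq0\}$, of size $q_i\geq1$. As in SM, let
\[
\|\mbb\beta\|_b^2=\|\mbb\beta\|_2^2+(B-2)\sum_{k=1}^p
\frac{\|\mb X_k\|_2^2}{n}\,\beta_k^2 .
\]

\subsection{Construction of $\mb S$}
We use the randomised scheme to which the theorems of SM refer. For $l\in[L]$ and
$k\in[p]$, draw independently a uniform permutation $\pi_l$ of $[p]$ and a uniform
label $\Psi_{kl}\in[B]$. Let $H_{il}$ be the element $k$ of $z_i$ with the
smallest value of $\pi_l(k)$. The matrix $\mb S\in\R^{n\times BL}$ has $L$ blocks
of $B$ columns, and its $i$th row $\mb s_i$ has entries
\[
S_{ilc}=X_{iH_{il}}\ind\{\Psi_{H_{il}l}=c\},\qquad l\in[L],\ c\in[B].
\]
The blocks are i.i.d. When working with a single block we write $\pi$ for its
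permutation and $\psi_k$ for its labels.

For $k\in A\subseteq[p]$, let $I_k(A)$ be the indicator that $k$ comes first in
$A$ under $\pi$. An element is first in each of two sets exactly when it is first
in their union. Hence, for $k\in A\cap A'$,
\begin{equation}\label{eq:union}
I_k(A)I_k(A')=I_k(A\cup A'),\qquad \E\,I_k(A)=\frac1{|A|}.
\end{equation}

\section{Approximation error}
Throughout, $\mb b^*\in\R^{BL}$ is a function of the signal, the permutations and
the labels.

\subsection{Un-scaled signals}\label{sec:main}
The following is the main theorem of SM.

\begin{thm}\label{thm:main}
Suppose $q_i=q$ for all $i$, and let $\delta=q/p$. For every
$\mbb\beta^*\in\R^p$ there is a $\mb b^*$ such that
\begin{enumerate}[(i)]
\item $\E(\mb S\mb b^*)=\mb X\mbb\beta^*$;
\item $\displaystyle \E\|\mb b^*\|_2^2\leq
\frac{(2-\delta)q}{L(1-2^{-b})}\|\mbb\beta^*\|_2^2$;
\item $\displaystyle \frac1n\E\|\mb S\mb b^*-\mb X\mbb\beta^*\|_2^2\leq
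\frac{(2-\delta)q}{2^bL(1-2^{-b})}\|\mbb\beta^*\|_b^2$.
\end{enumerate}
For $b=1$ the bound in (iii) equals $(2-\delta)q\|\mbb\beta^*\|_2^2/L$.
\end{thm}

Here is the idea of the proof. Suppose a block could return exactly
$X_{ik}\beta_k^*w_k$ whenever it selects variable $k$ from row $i$, where $w_k$
is a function of $\pi$. The result would be unbiased provided
\[
\E\{I_k(z)w_k\}=1\qquad\text{for every $q$-set }z\ni k .
\]
For a single known support $z$ we could take $w_k=qI_k(z)$, which has second
moment $q$. To serve all supports at once, we average $I_k(A)$ over all $q$-sets
$A\ni k$. By \eqref{eq:union}, the inner product of this average with $I_k(z)$ is
the average of $1/|z\cup A|$, which by symmetry is a constant $1/K$. A vector that
has the same inner product with each member of a family, and is their average, has
that inner product as its squared norm. So $K$ times the average is unbiased and
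has second moment $K$. Finally, $K$ is the harmonic mean of $|z\cup A|$, and is
therefore at most the arithmetic mean.

The proof shows that $(2-\delta)q$ may be replaced in (ii) and (iii) by
\[
K\leq\min\{(2-\delta)q,\ 2q-1\}.
\]
With this constant, (ii) is optimal up to the factor $1-2^{-b}$; see
Section~\ref{app:sharp}.

\subsection{Unequal sparsity and row-scaled signals}\label{sec:scaled}
When the $q_i$ differ we allow some bias. Let $\bar q$ be their average, and put
$D=n^{-1}\sum_i(\mb x_i^T\mbb\beta^*)^2(q_i/\bar q-1)^2$.

\begin{thm}\label{thm:unequal}
Let $s>0$ and $C=(1+s)^2\bar q/(2s)$. There is a $\mb b^*$ with
\[
\E\|\mb b^*\|_2^2\leq\frac{C\|\mbb\beta^*\|_2^2}{L(1-2^{-b})},\qquad
\frac1n\E\|\mb S\mb b^*-\mb X\mbb\beta^*\|_2^2\leq
\frac{C\|\mbb\beta^*\|_b^2}{(B-1)L}+\frac{D}{s^2}.
\]
\end{thm}

Theorem~12 of SM assumes $(B-1)LD\leq8\bar q\|\mbb\beta^*\|_b^2$. Under this
condition, $s=2$ gives (ii) and (iii) of Theorem~\ref{thm:main} with $9\bar q/4$
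and $17\bar q/4$ respectively in place of $(2-\delta)q$, and $s=1$ gives
$2\bar q$ and $10\bar q$. SM state the pair $2\bar q$ and $6\bar q$. We do not
obtain both of these values at once.

The next result is Theorem~2 of SM, with their constants. Let
$q_{\min}=\min_iq_i$ and $\delta_{\min}=q_{\min}/p$.

\begin{thm}\label{thm:scaled}
Let $f_i^*=(q_{\min}/q_i)^a\,\mb x_i^T\mbb\beta^*$ and $L\geq5$. Put
\[
C=\begin{cases}
q_{\min}\log\{4\log(L)/\delta_{\min}\}&\text{if }a=1/2
\text{ and }\delta_{\min}\leq1/2,\\[3pt]
\dfrac{q_{\min}}{2a-1}\,[\log\{2(2a-1)L\}]^{2a-1}&\text{if }1/2<a\leq1
\text{ and }L>2/(2a-1).
\end{cases}
\]
In either case there is a $\mb b^*$ with
\[
\E\|\mb b^*\|_2^2\leq\frac{C\|\mbb\beta^*\|_2^2}{L(1-2^{-b})},\qquad
\frac1n\E\|\mb S\mb b^*-\mb f^*\|_2^2\leq\frac{C\|\mbb\beta^*\|_b^2}{(B-1)L}.
\]
\end{thm}

\section{Prediction error}\label{sec:pred}
Let $\mb f^*\in\R^n$ be a signal for which some $\mb b^*$ and some $c_1,c_2>0$
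satisfy
\begin{equation}\label{eq:c}
\frac1n\E\|\mb S\mb b^*-\mb f^*\|_2^2\leq\frac{c_1}{L},\qquad
\E\|\mb b^*\|_2^2\leq\frac{c_2}{L}.
\end{equation}
We consider two models for a response $\mb Y$ that is independent of the hashing.

In the linear model, $\mb Y=\alpha^*\mb1+\mb f^*+\mbb\varepsilon$, where
$\mbb\varepsilon$ has mean zero and covariance $\sigma^2\mb I$ with $\sigma>0$. We
fit an unpenalised intercept and set
$\MSPE=n^{-1}\E\|\alpha^*\mb1+\mb f^*-\hat\alpha\mb1-\mb S\hat{\mb b}\|_2^2$.

In the logistic model, the $Y_i$ are independent Bernoulli variables with means
$\mu_i=h'(f_i^*)$, where $h(t)=\log(1+e^t)$. We put
$\tilde p=n^{-1}\sum_i\mu_i(1-\mu_i)$ and define the excess risk
\[
\mathcal E(\mb b)=\frac1n\sum_{i=1}^n
\{h(\mb s_i^T\mb b)-h(f_i^*)-\mu_i(\mb s_i^T\mb b-f_i^*)\}.
\]

\begin{thm}\label{thm:pred}
Assume \eqref{eq:c}.
\begin{enumerate}[(i)]
\item Least squares has $\MSPE\leq c_1/L+\sigma^2(BL+1)/n$. For binary $\mb X$,
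the factor $BL+1$ may be replaced by $BL$.
\item Ridge regression with a suitable deterministic penalty
$\lambda\|\mb b\|_2^2$ has $\MSPE\leq\sigma\sqrt{c_2/n}+c_1/L+\sigma^2/n$. Least
squares under the constraint $\|\mb b\|_2\leq\|\mb b^*\|_2$ obeys the same bound
with the first term doubled.
\item Logistic regression under that constraint has
$\E\,\mathcal E(\hat{\mb b})\leq\sqrt{\tilde pc_2/n}+c_1/(8L)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} supplies $c_1=C\|\mbb\beta^*\|_b^2/(B-1)$ and
$c_2=C\|\mbb\beta^*\|_2^2/(1-2^{-b})$ with $C=(2-\delta)q$. So with $L$ large
enough, the ridge and logistic errors tend to zero whenever $n\to\infty$ and
$q\|\mbb\beta^*\|_2^2/n\to0$. Theorems~\ref{thm:unequal} and~\ref{thm:scaled}
supply $c_1$ and $c_2$ when the sparsity is unequal.

These bounds correspond to Theorems~3--5 of SM, with two differences. SM state (i)
with $BL$ for all designs, but their rank count uses that $\mb X$ is binary. They
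state the constrained form of (ii) with leading constant $\sqrt2$, whereas their
argument, like ours, gives $2$. The penalised form has constant $1$.

\section{Interaction models}\label{sec:inter}
The averaging argument also applies to the signals
\[
f_i^*=\sum_kX_{ik}\theta_k+\sum_{k\neq j}X_{ik}\ind\{X_{ij}=0\}\Theta_{kj}.
\]
Define $\mb r\in\R^p$ by $r_k=\sum_{j\neq k}|\Theta_{kj}|$.

\begin{thm}\label{thm:inter}
Suppose $q_i=q$ for all $i$, and let $C=(2-\delta)q$. There is a $\mb b^*$ with
$\E(\mb S\mb b^*)=\mb f^*$ and
\[
\E\|\mb b^*\|_2^2\leq
\frac{C(\|\mbb\theta\|_2+\sqrt{2C}\|\mb r\|_2)^2}{L(1-2^{-b})},\qquad
\frac1n\E\|\mb S\mb b^*-\mb f^*\|_2^2\leq
\frac{C(\|\mbb\theta\|_b+\sqrt{2C}\|\mb r\|_b)^2}{(B-1)L}.
\]
\end{thm}

Prediction bounds again follow from Theorem~\ref{thm:pred}. The norm bound above is
that of SM, Theorem~6, and so is the error bound when $b=1$. For $b>1$ their error
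bound has an extra factor $\delta$ in the second term of $\|\mb r\|_b^2$. An example
in Section~\ref{app:inter} shows that this factor cannot be included in general.

\section{Discussion}\label{sec:disc}
The constant in Theorem~\ref{thm:main} has a simple meaning: it bounds the mean
number of variables used by two random rows that share a variable. Compared with
knowing the support of a row in advance, the only cost is that a set of size $q$ is
replaced by a union of two such sets. The argument uses little beyond
\eqref{eq:union} and symmetry, so it may be useful for other hashing schemes whose
selection indicators multiply in the same way.

\appendix
\section{Approximation error results}
\subsection{Preliminary results}\label{app:prelim}
The first lemma answers question (a) of the introduction.

\begin{lem}\label{lem:weights}
Let $q\in[p]$ and $\delta=q/p$. There are functions $w_1,\ldots,w_p$ of $\pi$ and a
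constant $K\leq\min\{(2-\delta)q,\,2q-1\}$ such that, for every $k$ and every
$q$-set $z\ni k$,
\[
\E\{I_k(z)w_k\}=1,\qquad \E(w_k^2)=K.
\]
\end{lem}
\begin{proof}
Let $A$ be uniform among the $q$-sets containing $k$, independently of $\pi$, and
let $u_k=\E\{I_k(A)\mid\pi\}$. By \eqref{eq:union},
\[
\E\{I_k(z)u_k\}=\E\frac1{|z\cup A|}=:\frac1K,
\]
and by symmetry $K$ depends on neither $z$ nor $k$. Averaging this identity over
the $q$-sets $z\ni k$ gives $\E(u_k^2)=1/K$. Thus $w_k=Ku_k$ has both properties.

Each of the $p-q$ indices outside $z$ lies in $A$ with probability
$(q-1)/(p-1)\leq\delta$. By Jensen's inequality,
\[
K\leq\E|z\cup A|\leq q+(p-q)\delta=(2-\delta)q.
\]
Also $|z\cup A|\leq2q-1$ always.
\end{proof}

The second lemma answers question (b). It holds for arbitrary row sparsities.

\begin{lem}\label{lem:labels}
Let $\gamma_1,\ldots,\gamma_p$ be functions of $\pi$, and let
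$v_k=(\E\gamma_k^2)^{1/2}$. There is a $\mb b^*$ with
\[
\E(\mb s_i^T\mb b^*)=\sum_{k\in z_i}X_{ik}\E\{I_k(z_i)\gamma_k\},\quad
\E\|\mb b^*\|_2^2=\frac{\|\mb v\|_2^2}{L(1-2^{-b})},\quad
\frac1n\sum_{i=1}^n\Var(\mb s_i^T\mb b^*)\leq\frac{\|\mb v\|_b^2}{(B-1)L}.
\]
\end{lem}
\begin{proof}
For each $c\in[B]$, the variables $\xi_k(c)=(B\ind\{\psi_k=c\}-1)/(B-1)$,
$k\in[p]$, are independent with mean $0$ and variance $1/(B-1)$. Let
$t_c=\sum_k\gamma_k\xi_k(c)$, and take each block of $\mb b^*$ to be
$(t_1,\ldots,t_B)/L$, computed from that block's permutation and labels. Then
$\E(t_c^2)=\|\mb v\|_2^2/(B-1)$, and summing over $c$ and over the blocks gives the
second claim.

Next, $\mb s_i^T\mb b^*$ is the average of $L$ independent copies of
\[
R=X_{iH}\,t_{\psi_H}=X_{iH}\Big\{\gamma_H+\sum_{k\neq H}\gamma_k\xi_k(\psi_H)\Big\},
\]
where $H$ is the first element of $z_i$. Conditioning on $\pi$ and $\psi_H$, we get
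\begin{align*}
\E(R\mid\pi)&=X_{iH}\gamma_H=\sum_{k\in z_i}X_{ik}I_k(z_i)\gamma_k,\\
\E(R^2\mid\pi)&=\frac{X_{iH}^2}{B-1}\Big\{\sum_k\gamma_k^2+(B-2)\gamma_H^2\Big\}
\leq\frac1{B-1}\sum_k\{1+(B-2)X_{ik}^2\}\gamma_k^2 .
\end{align*}
The first line gives the first claim. Since
$\Var(\mb s_i^T\mb b^*)\leq\E(R^2)/L$, averaging the second line over $\pi$ and $i$
gives the third.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Apply Lemma~\ref{lem:labels} with $\gamma_k=\beta_k^*w_k$. By
Lemma~\ref{lem:weights}, $\E(\mb s_i^T\mb b^*)=\mb x_i^T\mbb\beta^*$, which is (i).
Also $v_k^2=K(\beta_k^*)^2$ with $K\leq(2-\delta)q$, which gives (ii) and, as there
is no bias, (iii). \qed

\subsection{Optimality of the constant $K$}\label{app:sharp}
Let the rows of $\mb X$ be all vectors in $\{-1,0,1\}^p$ with $q$ non-zero entries,
and let $\mbb\beta^*=(1,0,\ldots,0)^T$. Suppose $\mb b^*$ satisfies (i) of
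Theorem~\ref{thm:main}. For a $q$-set $z\ni1$, subtract the identities (i) for two
rows with support $z$ that differ only in the sign of their first entry. This gives
$\E\sum_lI_1^{(l)}(z)\,b^*_{l\Psi_{1l}}=1$, where the superscript denotes the block.
Averaging over $z$ and applying the Cauchy--Schwarz inequality,
\[
1=\E\sum_lu_1^{(l)}b^*_{l\Psi_{1l}}\leq(L/K)^{1/2}(\E\|\mb b^*\|_2^2)^{1/2}.
\]
Hence $\E\|\mb b^*\|_2^2\geq K/L$.

\subsection{Proofs of Theorems~\ref{thm:unequal} and~\ref{thm:scaled}}
Generate $\pi$ as the ranks of independent standard exponential variables
$T_1,\ldots,T_p$. For an integrable $\varphi\geq0$, let
$w_k=\E\{\varphi(T_k)\mid\pi\}$. Given $T_k=t$, the index $k$ is first in $z\ni k$
with probability $e^{-(|z|-1)t}$. This and Jensen's inequality give
\begin{equation}\label{eq:laplace}
\E\{I_k(z)w_k\}=\int_0^\infty\varphi(t)e^{-|z|t}\,dt,\qquad
\E(w_k^2)\leq\int_0^\infty\varphi(t)^2\,dt.
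\end{equation}
In both proofs we apply Lemma~\ref{lem:labels} with $\gamma_k=\beta_k^*w_k$ and add
the squared bias to the variance.

\paragraph{Theorem~\ref{thm:unequal}.}
Take $\varphi(t)=(1+s)\bar q\,e^{-s\bar qt}$, so that $\int\varphi^2=C$. For $z=z_i$
the first integral in \eqref{eq:laplace} is $(1+s)\bar q/(q_i+s\bar q)$. This differs
from $1$ by at most $|q_i/\bar q-1|/s$, so the average squared bias is at most
$D/s^2$. \qed

\paragraph{Theorem~\ref{thm:scaled}.}
Write $m=q_{\min}$ and take $\varphi(t)=m^at^{a-1}\ind\{t\leq x/m\}/\Gamma(a)$, with
$x>0$ to be chosen. Without the truncation, the first integral in
\eqref{eq:laplace} would be $(m/q_i)^a$. The truncation removes at most
$mx^{a-1}e^{-x}/\{q_i\Gamma(a)\}$. We have
$(\mb x_i^T\mbb\beta^*)^2\leq q_i\sum_kX_{ik}^2(\beta_k^*)^2$, and the last sum has
average over $i$ at most $\|\mbb\beta^*\|_b^2/(B-1)$. It therefore suffices to show
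that
\[
M:=\E(w_k^2)+Lmx^{2a-2}e^{-2x}/\Gamma(a)^2\leq C.
\]

Suppose $a>1/2$. Put $r=2a-1$ and $2x=\log(2rL)>\log4$. By \eqref{eq:laplace},
\[
M\leq\frac{mx^r}{r\Gamma(a)^2}\Big(1+\frac1{2x}\Big)
\leq C\,\frac{1+1/\log4}{2^r\Gamma(a)^2}.
\]
Let $\gamma_0$ be Euler's constant. The tangent to the convex function
$\log\Gamma$ at $1$ gives $\Gamma(a)\geq e^{\gamma_0(1-a)}$. Hence
$2^r\Gamma(a)^2\geq2(e^{\gamma_0}/2)^{2(1-a)}\geq e^{\gamma_0}>1.78>1+1/\log4$, and
$M\leq C$.

Suppose $a=1/2$. Put $2x=\log L$ and $y=\log\{4\log(L)/\delta_{\min}\}>2$, and
note that $\Gamma(1/2)^2>3$. Split $\varphi$ at $t=1/(4p)$, and split $w_k$
accordingly. The part of $w_k$ coming from $t\leq1/(4p)$ is a non-negative function
of $\pi(k)$, which is uniform on $[p]$. Its second moment is thus at most $p$ times
its squared mean, and so at most $p(\int_0^{1/(4p)}\varphi)^2\leq m/3$. By
\eqref{eq:laplace}, the other part has second moment at most $m(y-\log2)/3$. As
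$1/\log L<\log 2$,
\[
M\leq\frac{2m}3\Big(1+y-\log2+\frac1{\log L}\Big)\leq\frac{2m}3(1+y)\leq my=C.
\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:inter}}\label{app:inter}
If $q=p$ the interaction terms vanish and Theorem~\ref{thm:main} applies, so assume
$q<p$. Fix $k\neq j$, and let $A$ be uniform among the $q$-sets that contain $k$ but
not $j$. Put $J(A)=I_k(A)-I_k(A\cup\{j\})$ and $u=\E\{J(A)\mid\pi\}$.

Let $z\ni k$ be a $q$-set. If $j\in z$, then $I_k(z)J(A)=0$ by \eqref{eq:union}. If
$j\notin z$, then $I_k(z)J(A)=J(z)J(A)=J(z\cup A)$. This has mean
$\rho=\E[1/\{N(N+1)\}]$, where $N=|z\cup A|$, and $\rho$ does not depend on $z$.
Averaging over such $z$ gives $\E(u^2)=\rho$. The count in Lemma~\ref{lem:weights},
with $p-1$ in place of $p$, shows that $1\leq\E N\leq C$. By Jensen's inequality,
$w_{kj}=u/\rho$ therefore satisfies
\[
\E\{I_k(z)w_{kj}\}=\ind\{j\notin z\},\qquad
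\E(w_{kj}^2)=1/\rho\leq\E N(\E N+1)\leq2C^2.
\]
Apply Lemma~\ref{lem:labels} with
$\gamma_k=\theta_kw_k+\sum_{j\neq k}\Theta_{kj}w_{kj}$, where $w_k$ comes from
Lemma~\ref{lem:weights}. The approximation is unbiased, and
$v_k\leq\sqrt C(|\theta_k|+\sqrt{2C}\,r_k)$ by Minkowski's inequality. The triangle
inequality for $\|\cdot\|_2$ and $\|\cdot\|_b$ gives the two bounds. \qed

\medskip
For the example mentioned in Section~\ref{sec:inter}, take $L=1$, let the rows be
the indicators of all $2$-sets, and let $\Theta_{12}=1$ be the only non-zero
coefficient. Each $j\geq3$ precedes both $1$ and $2$ with probability $1/3$. When it
does, the rows $\{1,j\}$ and $\{2,j\}$ have the same image in $\mb S$ but signals $1$
and $0$, so their squared errors sum to at least $1/2$. Every $\mb b^*$ thus has
mean squared error at least $(p-2)/\{3p(p-1)\}$. With the extra factor $\delta$, the
bound would tend to at most $128/p^2$ as $b\to\infty$, which is impossible for
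large $p$.

\section{Prediction error results}
We prove Theorem~\ref{thm:pred}. Note that $\|\mb s_i\|_2^2\leq L$ for every $i$.

\subsection{Linear regression}
Let $d$ be the rank of $(\mb1,\mb S)$. Given the hashing, least squares has squared
bias at most $\|\mb f^*-\mb S\mb b^*\|_2^2$ and total variance $\sigma^2d$. Always
$d\leq BL+1$. For binary $\mb X$ the columns of each block sum to $\mb1$, so
$d\leq(B-1)L+1\leq BL$. This proves (i).

For (ii), the intercept contributes $\sigma^2/n$ to the $\MSPE$. After that we may
centre $\mb f^*$ and the columns of $\mb S$, which increases neither
$\|\mb f^*-\mb S\mb b^*\|_2$ nor the Frobenius norm of $\mb S$. The squared bias of
ridge regression is the residual sum of squares of the ridge fit to $\mb f^*$, so it
is at most $\|\mb f^*-\mb S\mb b^*\|_2^2+\lambda\|\mb b^*\|_2^2$. If $\eta_j$ are the
eigenvalues of $\mb S\mb S^T$, the total variance is
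\[
\sigma^2\sum_j\frac{\eta_j^2}{(\eta_j+\lambda)^2}
\leq\frac{\sigma^2}{4\lambda}\sum_j\eta_j\leq\frac{\sigma^2nL}{4\lambda}.
\]
Taking $\lambda=\sigma L\sqrt{n/c_2}/2$ gives the first claim. For the constrained
estimator, comparing the objective at $\hat{\mb b}$ and at $\mb b^*$ gives
\[
\|\mb f^*-\mb S\hat{\mb b}\|_2^2\leq\|\mb f^*-\mb S\mb b^*\|_2^2
+2\mbb\varepsilon^T\mb S(\hat{\mb b}-\mb b^*).
\]
The second claim follows because $\E(\mbb\varepsilon^T\mb S\mb b^*)=0$ and
\begin{equation}\label{eq:cs}
\E(\mbb\varepsilon^T\mb S\hat{\mb b})\leq
(\E\|\mb S^T\mbb\varepsilon\|_2^2\;\E\|\mb b^*\|_2^2)^{1/2}\leq\sigma\sqrt{nc_2}.
\end{equation}

\subsection{Logistic regression}
Let $\mbb\varepsilon=\mb Y-\mbb\mu$. Comparing the empirical losses at $\hat{\mb b}$
and at $\mb b^*$ gives
$\mathcal E(\hat{\mb b})\leq\mathcal E(\mb b^*)
+n^{-1}\mbb\varepsilon^T\mb S(\hat{\mb b}-\mb b^*)$. Since $h''\leq1/4$, we have
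$\mathcal E(\mb b^*)\leq\|\mb S\mb b^*-\mb f^*\|_2^2/(8n)$. Also
$\E(\mbb\varepsilon^T\mb S\mb b^*)=0$ and
$\E\|\mb S^T\mbb\varepsilon\|_2^2\leq nL\tilde p$, so \eqref{eq:cs} holds with
$\sqrt{\tilde p}$ in place of $\sigma$. This proves (iii). \qed

\end{document}
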